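\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\ol}{\overline}

\title{On Kummer-like coverings of $K3$ surfaces and their sandwiches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagano and Shiga computed the lattices of a generic member of a four-dimensional family of
Kummer-like surfaces $K(t)$, each of which doubly covers a partner surface $S(t)$.
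We extend their theorems in three ways.
(1) We obtain the lattices of every member, and we classify all double coverings of $K3$ surfaces
which rescale the transcendental lattice in the same manner. The sharp bound for their Picard number is $\rho\geq 14$.
(2) For an arbitrary double covering of projective $K3$ surfaces, we give a necessary and sufficient condition
for the existence of a dual covering.
(3) We find all $t$ for which $S(t)$ doubly covers $K(t)$. For every other $t$ of Picard number at least $17$,
we construct a map $S(t)\dra K(t)$ of degree $8$. In Picard number $16$, we exclude a wide class of maps of unbounded degree.
\end{abstract}

\section*{Introduction}

The Kummer surface $K$ of an Abelian surface is tied to a second $K3$ surface $S$ by rational maps
$K\dra S\dra K$ of degree two, and the transcendental lattices satisfy $\Tr(K)\simeq\Tr(S)(2)$.
This is the Kummer sandwich of Shioda \cite{Sh} and Ma \cite{Ma}.
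Nagano and Shiga \cite{NS} enlarged the principally polarized case to the families
\begin{align}\label{SK}
S(t):\ z^2=y^3+\Big(t_4+\frac{t_{10}}{x}\Big)y+\Big(x+t_6+\frac{t_{12}}{x}+\frac{t_{18}}{x^2}\Big),
\qquad K(t):\ x=u^2,
\end{align}
over $T=\PP(4,6,10,12,18)-\{t_{10}=t_{12}=t_{18}=0\}$.
A generic $S(t)$ has the transcendental lattice $A=U^{\oplus2}\oplus A_2(-1)$.
Their main theorem (\cite{NS} Theorem 4.1) says that a generic $K(t)$ has the transcendental lattice $A(2)$,
and gives its N\'eron-Severi lattice. They also show that the other half of the sandwich is missing for generic $t$.

Throughout, $K3$ surfaces are complex and projective, an equation stands for its minimal smooth model,
and $\rho$ is the Picard number. A \emph{double covering} is a dominant rational map of degree two between $K3$ surfaces.
We call a double covering $\pi:K\dra S$ \emph{Kummer-like} if $\pi^*:\Tr(S)(2)\to\Tr(K)$ is surjective,
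hence a Hodge isometry. For an even lattice $L$, let $\ol L$ be the $\F_2$-space $L/2L$ with the quadratic form
$q(v)=(v,v)/2$. We put $H=\ol U$.

Our first result removes the genericity from the main theorem of \cite{NS} and finds its full range.
The covering $K(t)\dra S(t)$ is Kummer-like for every $[t]\in T$, and the same holds throughout
a six-dimensional family containing (\ref{SK}) (Theorem \ref{ThmAll}).
We also obtain $\NS(K(t))$ for every $t$ (Theorem \ref{ThmNS}).
Theorem \ref{ThmClass} classifies all Kummer-like coverings. It shows that they cannot have more than six moduli,
and that those which extend to a sandwich cannot have more than four.

Our second result concerns an arbitrary double covering $\pi:X\dra Y$.
A \emph{dual} of $\pi$ is a double covering $g:Y\dra X$ such that $g^*=\pm\pi_*$ on $\Tr(X)$.
With no assumption on the Picard number, we prove in Theorem \ref{ThmDual} that
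\[
\pi \text{ has a dual}\quad\Longleftrightarrow\quad
\text{the quadratic space }\Tr(Y)/\pi_*\Tr(X)\text{ embeds in }H^{3}.
\]
This condition can be tested with two divisors on $X$.

Our third result describes the maps from $S(t)$ back to $K(t)$ (Theorem \ref{ThmReturn}).
It is summarized in Table 1, where $\mathcal N_t\subset A$ is the lattice of classes which become algebraic at $t$.
Here a dominant rational map of $K3$ surfaces is called \emph{elementary} if its degree is odd or its Galois closure is not of general type.
Quotients by finite groups and maps compatible with genus one fibrations are elementary.
We have not been able to decide whether a map $S(t)\dra K(t)$ which is not composed of elementary maps can exist for $\rho=16$.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Condition on $\mathcal N_t$ & $\rho$ & Maps $S(t)\dra K(t)$\\
\midrule
some $v$ has $(v,v)\equiv2 \pmod 4$ & $17,\dots,20$ & one of degree $2$ exists\\
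$\mathcal N_t\neq0$, all $(v,v)\equiv 0\pmod 4$ & $17,18$ & none of degree $2$; one of degree $8$ exists\\
$\mathcal N_t=0$ & $16$ & none composed of elementary maps\\
\bottomrule
\end{tabular}
\caption{The second half of the sandwich}
\end{table}

Let us place these results among earlier ones.
Nikulin \cite{Ni3} reduced the study of double coverings to primitive embeddings into $U^{\oplus3}\oplus E_8(-2)$
and analysed these by discriminant forms. Mehran \cite{Me} used this to classify the double coverings of Kummer surfaces.
Our Theorem \ref{ThmCrit} rests on Nikulin's reduction. It solves the embedding problem in a form
which treats the source and the target alike, and this is what makes duals accessible.
For $\rho\geq17$, Nikulin also constructed compositions of double coverings (see \cite{Ma} Section 2),
so the new information in the first two rows of Table 1 is the degree.
Duals were known for Shioda-Inose structures (\cite{Sh}, \cite{Ma}) and for fibrewise $2$-isogenies (\cite{GS}),
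and Ma gave a covering without a dual.
Explicit examples are in \cite{Ko} and \cite{Sc}; the latter paper also passes from generic to special members
of a family, by a specialization argument.
Generic lattices of further Kummer-like families are computed in \cite{Na2},
and the related question of when $\NS(X)\simeq\NS(Y)$ is studied in \cite{G}.

\section{Partner surfaces and the singularity No.\,88}

For $[t]\in T$, the surface $S(t)$ is a $K3$ surface (\cite{NS} Section 2).
Its elliptic fibration over the $x$-line has a fibre of type $II^*$ at $\infty$ and a fibre of type $IV^*$, $III^*$ or $II^*$ at $0$.
The zero section and suitable fibre components therefore span a sublattice
$M=U\oplus E_8(-1)\oplus E_6(-1)$ of $\NS(S(t))$. It is primitive, since its discriminant is squarefree.
Its orthogonal complement has the signature and discriminant form of $A$, so it is isometric to $A$ (Proposition \ref{PropNik} below).
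We identify the two and put
\[
\mathcal N_t=A\cap\NS(S(t)).
\]
This lattice has rank $\rho-16$, and its orthogonal complement in $A$ is $\Tr(S(t))$.

In \cite{NS}, the surface $K(t)$ is derived from the simple $K3$ singularity No.\,88,
that is, from a polynomial of degree $27$ in variables $\zeta_1,\dots,\zeta_4$ of weights $11,9,5,2$.
After completing the square in $\zeta_1$ and the cube in $\zeta_2$ and rescaling, a general such polynomial becomes
\[
F=\zeta_1^2\zeta_3+2s\zeta_1\zeta_4^8-\big(\zeta_2^3+t_4\zeta_2\zeta_3^2\zeta_4^4+t_{10}\zeta_2\zeta_4^9
+\zeta_3^5\zeta_4+t_6\zeta_3^3\zeta_4^6+t_{12}\zeta_3\zeta_4^{11}\big).
\]

\begin{prop}
Put $t_{18}=s^2$. The affine surface $\{F=0,\ \zeta_4=1\}$ is birational to $K(t)$,
whereas the hypersurface $\{F=0\}\subset\PP(11,9,5,2)$ is birational to $S(t)$.
\end{prop}

\begin{proof}
The substitution $(\zeta_1,\zeta_2,\zeta_3,\zeta_4)=(uz-s/u,\,uy,\,u,\,1)$ turns $F/u^3=0$ into the equation of $K(t)$.
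Since $\zeta_4$ has weight $2$, the open set $\zeta_4\ne0$ of the hypersurface is the quotient of the affine surface by
$(\zeta_1,\zeta_2,\zeta_3)\mapsto(-\zeta_1,-\zeta_2,-\zeta_3)$. This involution is $(u,y,z)\mapsto(-u,y,z)$.
\end{proof}

\begin{rem}
This resolves the conflict with Belcastro's table \cite{B} reported in \cite{NS} Remark 4.1.
Both computations are correct: the lattice $A$ in \cite{B} belongs to the weighted hypersurface,
and the lattice $A(2)$ in \cite{NS} belongs to its double covering.
\end{rem}

\section{Double coverings and lattices modulo two}

\subsection{Quadratic forms}

An embedding of quadratic spaces is an injective linear map preserving $q$; its source may be degenerate.
Put $V=\ol{A_2(-1)}$, the plane with $q=1$ on all nonzero vectors.
A quadratic space over $\F_2$ with nondegenerate bilinear form is isometric to exactly one of
$H^n$ and $H^{n-1}\oplus V$, according to its Arf invariant.
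In such a space, every isometry between subspaces extends to the whole space (Witt's theorem).
We have $V\oplus V\simeq H^2$ and $\ol{E_8(-1)}\simeq H^4$.

\begin{lem}\label{LemHensel}
(1) A free quadratic module $F$ of rank $n$ over a ring $R$ embeds in $U^{\oplus n}\otimes R$ as a direct summand of the underlying module.

(2) Let $F$ be a free quadratic module of finite rank over $\Z_2$, and let $G$ be an even unimodular $\Z_2$-lattice.
Every embedding $F/2F\to G/2G$ lifts to a map $F\to G$ preserving $q$.
\end{lem}

\begin{proof}
(1) Write $q(v)=B(v,v)$ with $B$ bilinear, and send $v$ to $(v,B(v,\cdot))\in F\oplus F^*$.

(2) Let $\alpha$ be a linear lift such that $q(v)-q(\alpha v)=2^nB(v,v)$, with $n\geq1$ and $B$ integral bilinear.
Since $\alpha$ is injective modulo $2$ and $G$ is unimodular, there is a linear map $\eta:F\to G$ with
$(\alpha v,\eta w)=B(v,w)$. Then $\alpha+2^n\eta$ preserves $q$ modulo $2^{2n}$. Iterate and pass to the limit.
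\end{proof}

Let $l_p(M)$ be the minimal number of generators of the $p$-part of $M^\vee/M$.

\begin{prop}[\cite{Ni2} Theorem 1.14.2]\label{PropNik}
Let $M$ be an indefinite even lattice with $l_p(M)\le{\rm rank}\,M-2$ for all odd $p$.
Suppose that $l_2(M)<{\rm rank}\,M$, or that the discriminant form $q_M$ has $q_{U(2)}$ as an orthogonal summand.
Then $M$ is unique in its genus, and $O(M)\to O(q_M)$ is surjective.
\end{prop}

Put $L_{K3}=U^{\oplus3}\oplus E_8(-1)^{\oplus 2}$. The exchange of the last two summands has the invariant lattice
\[
\Lambda=\{(v,e,e)\}\simeq U^{\oplus3}\oplus E_8(-2),
\]
and $\Lambda^\perp\simeq E_8(-2)$. Note that $2\Lambda^\vee=\{(2v,e,e)\}\subset\Lambda$.

\begin{lem}\label{LemTorelli}
Let $L$ be a primitive sublattice of $L_{K3}$ of signature $(2,r-2)$, and suppose that $r\le8$ or $L\subset\Lambda$.
Then any two primitive embeddings $L\to L_{K3}$ differ by an isometry of $L_{K3}$.
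If $\Tr(X)\simeq L$, every Hodge isometry $\Tr(X)\to\Tr(X')$ is induced, up to sign, by an isomorphism of $K3$ surfaces.
\end{lem}

\begin{proof}
The first assertion follows by gluing once Proposition \ref{PropNik} applies to $L^\perp$. This is clear for $r\le8$.
If $L\subset\Lambda$, then $L^\perp\supset E_8(-2)$, which is a unimodular summand at every odd prime.
If $l_2(L^\perp)={\rm rank}\,L^\perp$, all products in $L^\perp$ are even. Then $E_8(-2)$ splits off,
and its discriminant form is $q_{U(2)}^{\oplus4}$. The second assertion follows from the first and the Torelli theorem.
\end{proof}

\subsection{Admissible pairs}

An \emph{admissible pair} $(L,L')$ consists of an even lattice $L$ and a sublattice $L'$ such that
\[
2L\subset L'\subset L,\qquad (L',L)\subset2\Z,\qquad q(L')\subset2\Z .
\]
These conditions make the following quadratic spaces over $\F_2$ well defined:
\[
P=(L/L',\,q),\qquad Q=(L'/2L,\,q/2).
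\]
The pair $(\Lambda,2\Lambda^\vee)$ is admissible, with $P\simeq H^3$ and $Q\simeq H^4$.
If $(L,L')$ is admissible, so is the \emph{opposite pair} $(L'(1/2),2L)$, and passing to it exchanges $P$ and $Q$.

For an even lattice $L$ of signature $(2,r-2)$, consider the condition
\begin{itemize}
\item[(O)] $r\le13$, and $L\otimes\Z_p$ embeds primitively in $U^{\oplus7}\otimes\Z_p$ for every odd prime $p$.
\end{itemize}
It is automatic for $r\le7$, by Lemma \ref{LemHensel} (1).
Since $U(2)\otimes\Z_p\simeq U\otimes\Z_p$ for odd $p$, it holds for $L$ if and only if it holds for $L'(1/2)$.

\begin{prop}\label{PropEmb}
Let $(L,L')$ be an admissible pair of signature $(2,r-2)$.
There is a primitive embedding $j:L\to\Lambda$ with $j^{-1}(2\Lambda^\vee)=L'$ if and only if
$L$ satisfies {\rm (O)}, $P$ embeds in $H^3$, and $Q$ embeds in $H^4$.
\end{prop}

\begin{proof}
The lattice $\Lambda$ has signature $(3,11)$. For odd $p$, comparison of ranks and determinants gives
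$\Lambda\otimes\Z_p\simeq U^{\oplus7}\otimes\Z_p$. So (O) is necessary.
The other two conditions are necessary because $j$ induces embeddings
$L/L'\to\Lambda/2\Lambda^\vee$ and $L'/2L\to2\Lambda^\vee/2\Lambda$.

For the converse, we first work over $\Z_2$. Choose a decomposition of modules $L\otimes\Z_2=F_0\oplus F_1$,
not necessarily orthogonal, such that $L'\otimes\Z_2=2F_0\oplus F_1$.
Put $G_0=U^{\oplus3}\otimes\Z_2$ and $G_1=E_8(-1)\otimes\Z_2$, so that $\Lambda\otimes\Z_2=G_0\oplus G_1(2)$.
We choose three linear maps in turn.
\begin{itemize}
\item By Lemma \ref{LemHensel} (2), the embedding of $Q$ lifts to $\delta:F_1\to G_1$ with $q(\delta v_1)=q(v_1)/2$.
\item Since $\delta$ is primitive and $G_1$ is unimodular, there is $\gamma:F_0\to G_1$ with $(\gamma v_0,\delta v_1)=(v_0,v_1)/2$.
\item The form $q-2q\circ\gamma$ on $F_0$ reduces to that of $P$. So the embedding of $P$ lifts to
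$\alpha:F_0\to G_0$ with $q(\alpha v_0)=q(v_0)-2q(\gamma v_0)$.
\end{itemize}
Define $j_2(v_0+v_1)=(\alpha v_0,\gamma v_0+\delta v_1)$. The quadratic form of $\Lambda$ takes on this vector the value
\[
q(\alpha v_0)+2q(\gamma v_0)+2(\gamma v_0,\delta v_1)+2q(\delta v_1)=q(v_0+v_1).
\]
As $\alpha$ and $\delta$ are injective modulo $2$, the embedding $j_2$ is primitive,
and the inverse image of $2G_0\oplus G_1$ is $2F_0\oplus F_1$.

By (O), we also have primitive embeddings $j_p$ for all odd $p$, and an embedding over $\mathbb R$.
The Hasse-Minkowski theorem gives an embedding $j:L\otimes\Q\to\Lambda\otimes\Q$.
It is integral and primitive outside a finite set $\Sigma\ni2$ of primes.
For $p\in\Sigma$, Witt's theorem gives $g_p\in O(\Lambda\otimes\Q_p)$ with $g_pj_p=j$.
Let $\Lambda_1\subset\Lambda\otimes\Q$ be the lattice whose completion is $g_p(\Lambda\otimes\Z_p)$ for $p\in\Sigma$
and $\Lambda\otimes\Z_p$ otherwise. Then $j:L\to\Lambda_1$ is primitive and $j^{-1}(2\Lambda_1^\vee)=L'$.
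Finally, $\Lambda_1$ lies in the genus of $\Lambda$, so $\Lambda_1\simeq\Lambda$ by Proposition \ref{PropNik}.
\end{proof}

\subsection{A criterion for double coverings}

For a dominant rational map $f$ of degree $d$ between $K3$ surfaces, the maps $f^*$ and $f_*$ on the transcendental lattices
are Hodge morphisms. Each multiplies the form by $d$, and both composites are multiplication by $d$.

Let $\pi:X\dra Y$ be a double covering. We use the following facts (\cite{Ni1}, \cite{Mo} Section 5, \cite{GS} Section 1).
The covering involution $\iota$ is symplectic. The branch curve consists of eight disjoint $(-2)$-curves $N_1,\dots,N_8\subset Y$,
and conversely a double cover of a $K3$ surface with such a branch curve is birational to a $K3$ surface.
The $N_i$ and $\frac12\sum N_i$ generate a primitive sublattice $N\subset H^2(Y,\Z)$.
There are identifications $H^2(X,\Z)=L_{K3}$ and $N^\perp=U(2)^{\oplus3}\oplus E_8(-1)$ under which
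\[
\iota^*(v,e,e')=(v,e',e),\qquad \pi_*(v,e,e')=(v,e+e'),\qquad \pi^*(v,e)=(2v,e,e).
\]
Thus $\pi^*(N^\perp)=2\Lambda^\vee$ and $\pi_*\Lambda=2(N^\perp)^\vee$. Taking transcendental parts, we get
\begin{align}\label{Images}
\pi^*\Tr(Y)=\Tr(X)\cap2\Lambda^\vee,\qquad \pi_*\Tr(X)=\Tr(Y)\cap2(N^\perp)^\vee .
\end{align}
In particular, $(\Tr(X),\pi^*\Tr(Y))$ is admissible, and its opposite pair is $(\Tr(Y),\pi_*\Tr(X))$. Its two spaces are
\[
P(\pi)=(\Tr(X)/\pi^*\Tr(Y),\,q),\qquad Q(\pi)\simeq(\Tr(Y)/\pi_*\Tr(X),\,q).
\]

\begin{thm}\label{ThmCrit}
Let $X$ be a $K3$ surface, and let $L'$ be a sublattice of $L=\Tr(X)$.
There is a double covering $\pi:X\dra Y$ with $\pi^*\Tr(Y)=L'$ if and only if
$(L,L')$ is admissible, $L$ satisfies {\rm (O)}, $P$ embeds in $H^3$, and $Q$ embeds in $H^4$.
\end{thm}

\begin{proof}
Necessity follows from (\ref{Images}) and Proposition \ref{PropEmb}.
Conversely, take $j$ as in Proposition \ref{PropEmb}. The rest is Nikulin's reduction (\cite{Ni3}; see \cite{Ma} Proposition 2.1).
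By Lemma \ref{LemTorelli}, $j$ extends to a marking $H^2(X,\Z)\simeq L_{K3}$.
Since $\Lambda^\perp$ has no $(-2)$-vectors, $\NS(X)\cap\Lambda$ contains a class of positive square
which is orthogonal to no $(-2)$-vector of $\NS(X)$.
We may assume that this class is ample, after changing the marking by a sign and by reflections in algebraic $(-2)$-classes.
This changes $j$ at most by a sign. By the Torelli theorem, the exchange of the two summands $E_8(-1)$ is then induced
by a symplectic involution. Its quotient has the required property by (\ref{Images}).
\end{proof}

\section{Lattices of Kummer-like surfaces}

In this section we prove the following extension of \cite{NS} Theorem 4.1 (1).

\begin{thm}\label{ThmAll}
Let $S$ be any $K3$ surface of the form
\begin{align}\label{Six}
z^2=y^3+(a_{-1}x^{-1}+a_0+a_1x)\,y+(b_{-2}x^{-2}+b_{-1}x^{-1}+b_0+b_1x+b_2x^2).
\end{align}
Then $x=u^2$ defines a $K3$ surface $K$, and $K\dra S$ is Kummer-like.
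In particular, for every $[t]\in T$, pull-back is a Hodge isometry
\[
\Tr(S(t))(2)\ \xrightarrow{\ \sim\ }\ \Tr(K(t)).
\]
\end{thm}

\subsection{The transcendental lattice}

Instead of constructing transcendental cycles, we read off the index $[\Tr(K):\pi^*\Tr(S)]$ from the branch curve.
For a double covering $\pi:X\dra Y$ and $I\subset\{1,\dots,8\}$, put $N_I=\sum_{i\in I}N_i$.

\begin{lem}\label{LemIndex}
The number of subsets $I$ such that $(N_I,D)$ is even for all $D\in\NS(Y)$ is equal to $2\,[\Tr(X):\pi^*\Tr(Y)]$.
\end{lem}

\begin{proof}
Let $w\in N^\perp$. Since $H^2(Y,\Z)$ is unimodular, $w/2$ lies in $(N^\perp)^\vee$ if and only if
$w/2+n$ is integral for some $n\in N^\vee$. We have $2N^\vee\subset\sum\Z N_i$.
Hence $w\in2(N^\perp)^\vee$ if and only if $w\equiv N_I$ modulo $2H^2(Y,\Z)$ for some $I$.
By (\ref{Images}), the group $\pi_*\Tr(X)/2\Tr(Y)\simeq P(\pi)$ therefore consists of those classes $N_I\in H^2(Y,\F_2)$
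which lie in $\ol{\Tr(Y)}=\ol{\NS(Y)}^{\perp}$.
By the description of $N$, the class $N_I$ vanishes modulo $2$ only for the empty set and the full set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAll}]
Multiply the two coefficients in (\ref{Six}) by $x^4$ and $x^6$.
We get sections of $\mathcal O(8)$ and $\mathcal O(12)$ which vanish to orders at least $3$ and $4$ at both $0$ and $\infty$.
This Weierstrass model is minimal because $S$ is a $K3$ surface.
So each of the two fibres is of one of the following types, where we list the multiplicities of the components:
\begin{align*}
IV^*&:\ \text{three chains }1-2-3\text{ sharing the component of multiplicity }3,\\
III^*&:\ 1-2-3-4-3-2-1,\text{ with a }2\text{ attached to the }4,\\
II^*&:\ 1-2-3-4-5-6-4-2,\text{ with a }3\text{ attached to the }6.
\end{align*}
The cover $x=u^2$ is branched along the components of odd multiplicity.
There are four of them in each fibre, and they are disjoint. Hence $K$ is a $K3$ surface, and these curves are the $N_i$.

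Join $i$ to $k$ if some curve meets $N_i$ and $N_k$ once each and is disjoint from the other six.
In each of the three diagrams, the components of even multiplicity connect the four indices.
The zero section joins an index of one fibre to an index of the other. So the graph is connected.
A subset $I$ as in Lemma \ref{LemIndex} contains both ends of an edge or neither, so it is empty or full.
The index is therefore $1$.
\end{proof}

\subsection{The N\'eron-Severi lattice}

Let $\Xi$ be the orthogonal complement of $U\oplus E_8(-1)\subset M$ in $H^2(S(t),\Z)$, and write
\[
\NS(S(t))=U\oplus E_8(-1)\oplus R_t,\qquad R_t\subset\Xi .
\]
The lattice $\Xi\simeq U^{\oplus2}\oplus E_8(-1)$ contains $A\oplus E_6(-1)$ with index $3$.
So $H^6\simeq\ol\Xi=\ol A\oplus\ol{E_6(-1)}$, and the two summands have the same Arf invariant.
Choose an isometry between them, and let $\Theta\subset\Xi$ be the inverse image of its graph.

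\begin{thm}\label{ThmNS}
For every $[t]\in T$,
\[
\NS(K(t))\simeq U\oplus E_8(-1)\oplus(R_t\cap\Theta)(1/2).
\]
For $\rho=16$, this lattice is $U\oplus E_8(-1)\oplus E_6(-2)$.
\end{thm}

\begin{proof}
The form $q$ takes even values on $\Theta$, and $[\Xi:\Theta]=2^6$. Hence $\Theta(1/2)$ is even and unimodular, and
$U\oplus E_8(-1)\oplus\Theta(1/2)\simeq L_{K3}$.
The graph meets $\ol A$ trivially, so $\Theta\cap\Tr(S(t))=2\Tr(S(t))$.
This primitive sublattice of $\Theta(1/2)$ is isometric to $\Tr(S(t))(2)\simeq\Tr(K(t))$,
and its orthogonal complement is $(R_t\cap\Theta)(1/2)$. Lemma \ref{LemTorelli} gives the formula.
For $\rho=16$, we have $R_t=E_6(-1)$ and $R_t\cap\Theta=2R_t$.
\end{proof}

\subsection{All Kummer-like coverings}

\begin{thm}\label{ThmClass}
Let $S$ be a $K3$ surface and $L=\Tr(S)$.

(1) A Kummer-like covering $K\dra S$ exists if and only if $\ol L$ embeds in $H^4$ and $L$ satisfies {\rm (O)}.
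The latter condition is automatic for $\rho\ge15$. The surface $K$ is determined by $S$ up to isomorphism.

(2) Such a covering exists together with a double covering $S\dra K$ if and only if $\ol L$ embeds in $H^3$.

(3) The conditions in (1) and (2) force $\rho\ge14$ and $\rho\ge16$, respectively. Both bounds are attained,
the first by the very general surface (\ref{Six}).
\end{thm}

\begin{proof}
(1) For a Kummer-like covering $\pi$, we have $\pi_*\Tr(K)=2L$, so $Q(\pi)\simeq\ol L$.
Necessity follows from Theorem \ref{ThmCrit}.
Conversely, the admissible pair $(L(2),L(2))$ has $P=0$ and $Q\simeq\ol L$.
By Proposition \ref{PropEmb}, $L(2)$ embeds primitively in $\Lambda\subset L_{K3}$.
The surjectivity of the period mapping gives a $K3$ surface $K$ with $\Tr(K)$ Hodge isometric to $L(2)$.
Theorem \ref{ThmCrit} gives a Kummer-like covering $K\dra Y$, and $\Tr(Y)$ is Hodge isometric to $L$.
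Since ${\rm rank}\,L\le8$, Lemma \ref{LemTorelli} shows that $Y\simeq S$ and that $K$ is unique.

(2) Let $g:S\dra K$ be a double covering. Then $g^*\Tr(K)\simeq L(4)$ contains $2L$ and has the same determinant.
So it equals $2L$, and $\ol L=P(g)$ embeds in $H^3$.
Conversely, suppose that $\ol L$ embeds in $H^3$. Then $K$ exists by (1).
Theorem \ref{ThmCrit}, applied to $(L,2L)$, gives a double covering $S\dra Y$ with $\Tr(Y)$ Hodge isometric to $L(2)$.
Thus $Y\simeq K$.

(3) The bounds follow from $\dim\ol L=22-\rho$.
The family (\ref{Six}) has eight coefficients and two rescalings, so it has six moduli as a family of elliptic surfaces.
A $K3$ surface has only countably many elliptic fibrations, and $K3$ surfaces with $\rho\ge15$ form countably many
families of dimension at most five. So the very general member has $\rho=14$.
For the second bound, take $L=U^{\oplus2}\oplus B(-1)$ with
$B=\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$, for which $\ol L\simeq H^3$.
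\end{proof}

\begin{rem}
Let $L=U^{\oplus2}\oplus B(-1)$, where $B$ is any positive definite even lattice of rank two.
Then $\ol L$ always embeds in $H^4$. It embeds in $H^3$ exactly when $\ol B\simeq H$, that is, when $\det B\equiv7\pmod8$
(compare the constructions in \cite{Sc}).
So the sandwich in \cite{NS} is one-sided because $2$ does not split in $\Q(\sqrt{-3})$.
\end{rem}

\section{Sandwiches}

\subsection{Duals of arbitrary double coverings}

\begin{thm}\label{ThmDual}
Let $\pi:X\dra Y$ be a double covering with involution $\iota$. The following are equivalent.
\begin{itemize}
\item[(i)] The covering $\pi$ has a dual.
\item[(ii)] The quadratic space $Q(\pi)\simeq\Tr(Y)/\pi_*\Tr(X)$ embeds in $H^3$.
\item[(iii)] There are divisors $D_1,D_2$ on $X$ such that the classes $d_i=D_i-\iota^*D_i$ satisfy
\[
(d_1,d_1)\equiv0\pmod 8,\qquad (d_1,d_2)\equiv2\pmod4 .
\]
\end{itemize}
If all Hodge endomorphisms of $\Tr(X)\otimes\Q$ are scalars, then every double covering $Y\dra X$ is a dual of $\pi$.
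\end{thm}

\begin{proof}
If $g$ is a dual, then $P(g)\simeq Q(\pi)$, so (i) implies (ii) by Theorem \ref{ThmCrit}.

Assume (ii). The pair $(\Tr(Y),\pi_*\Tr(X))$ is opposite to the pair of $\pi$.
It is therefore admissible and satisfies (O). Its first space is $Q(\pi)$, which embeds in $H^3$.
Its second space is $P(\pi)$, which embeds in $H^3\subset H^4$.
By Theorem \ref{ThmCrit}, there is a double covering $g:Y\dra X'$ with $g^*\Tr(X')=\pi_*\Tr(X)$.
The map $(g^*)^{-1}\pi_*:\Tr(X)\to\Tr(X')$ is a Hodge isometry.
Since $\Tr(X)\subset\Lambda$, it is induced up to sign by an isomorphism (Lemma \ref{LemTorelli}). This proves (i).

It remains to compare (ii) and (iii). For $D=(v,e,e')\in\NS(X)$, we have $D-\iota^*D=(0,e-e',e'-e)$.
Let $C\subset\ol{E_8(-1)}\simeq H^4$ be the subspace formed by all these classes $e-e'$.
Condition (iii) says that $C$ contains $c_1,c_2$ with $q(c_1)=0$ and $(c_1,c_2)=1$, that is, that $C$ contains a copy of $H$.

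By (\ref{Images}), $Q(\pi)=\pi^*\Tr(Y)/2\Tr(X)$ is the space of classes $(0,c,c)\in H^2(X,\F_2)$ which lie in
$\ol{\Tr(X)}=\ol{\NS(X)}^\perp$, with the quadratic form $q(c)$. Hence $Q(\pi)\simeq C^\perp$.
If $C$ contains $H$, then $C^\perp\subset H^\perp\simeq H^3$.
Conversely, an embedding $C^\perp\to H^3\subset H^4$ extends to an isometry of $H^4$ by Witt's theorem,
and so $C$ contains a copy of $H$.

For the last assertion, $\pi^*g^*$ is a scalar which multiplies the form by $4$. So it is $\pm2$, and $g^*=\pm\pi_*$.
\end{proof}

\begin{cor}
Every double covering with $\rho\ge19$ has a dual. No double covering with $\rho=9$ has a dual.
\end{cor}

\begin{proof}
In the first case $\dim Q(\pi)\le3$, and Lemma \ref{LemHensel} (1) applies.
In the second case $\dim Q(\pi)=13-\dim P(\pi)\ge7$.
\end{proof}

Neither range can be enlarged: the $2$-isogenies of \cite{GS} Section 4 have duals and generically have $\rho=10$,
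and the example in \cite{Ma} Section 2 has $\rho=18$ and no dual.
For a Shioda-Inose structure, $Q(\pi)=0$, so Theorem \ref{ThmDual} contains the Kummer sandwich theorem.

\subsection{Maps from $S(t)$ to $K(t)$}

\begin{thm}\label{ThmReturn}
Let $[t]\in T$, and let $\rho$ be the Picard number of $S(t)$.

(1) A double covering $S(t)\dra K(t)$ exists if and only if $\mathcal N_t$ contains a vector $v$ with $(v,v)\equiv2\pmod4$.
This is always the case for $\rho\ge19$.

(2) Suppose that $\rho\ge17$ and that there is no such vector.
Then there is a map $S(t)\dra K(t)$ of degree $8$, composed of three double coverings.
No dominant map has smaller degree if all Hodge endomorphisms of $\Tr(S(t))\otimes\Q$ are scalars,
as is always the case for $\rho=17$.

(3) If $\rho=16$, no composition of elementary maps leads from $S(t)$ to $K(t)$.
\end{thm}

Part (3) is proved in Section 4.3.

\begin{proof}[Proof of Theorem \ref{ThmReturn} (1) and (2)]
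Put $L=\Tr(S(t))$ and $n=\rho-16$. The space $\ol A\simeq H^2\oplus V$ is nondegenerate,
and $\ol L$ is the orthogonal complement of its $n$-dimensional subspace $\ol{\mathcal N}_t$.

(1) By Theorems \ref{ThmAll} and \ref{ThmClass} (2), we must decide whether $\ol L$ embeds in $H^3$.
Suppose that $q(v)=1$ for some $v\in\ol{\mathcal N}_t$. By Witt's theorem, we may assume $v\in V$.
Then $\ol L\subset v^\perp=H^2\oplus\F_2v$, which embeds in $H^3$.

Suppose instead that $q$ vanishes on $\ol{\mathcal N}_t$. Then $n\le2$, since $\ol A\not\simeq H^3$.
Moreover $\ol{\mathcal N}_t\subset\ol L$, and comparison of Arf invariants gives
\begin{align}\label{Quot}
\ol L/\ol{\mathcal N}_t\simeq H^{2-n}\oplus V .
\end{align}
An embedding in $H^3$ would, by dimension, identify $\ol L$ with the whole orthogonal complement of the image of $\ol{\mathcal N}_t$.
The quotient (\ref{Quot}) would then be $H^{3-n}$, a contradiction.

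(2) Now $n\in\{1,2\}$. Choose a decomposition of modules $L=F_1\oplus F_2\oplus F_3$, of ranks $n$, $3-n$, $3-n$,
such that $F_1$ reduces to $\ol{\mathcal N}_t$. Put
\[
L_0=L,\qquad L_1=F_1\oplus2F_2\oplus2F_3,\qquad L_2=2F_1\oplus2F_2\oplus4F_3,\qquad L_3=4L .
\]
Then $2L_i\subset L_{i+1}\subset L_i$. By the choice of $F_1$, both $(L_1,L)$ and $q(L_1)$ lie in $2\Z$.
Since $L_2\subset2L$, it follows that $(L_2,L_1)$ and $q(L_2)$ lie in $4\Z$, and that $(L_3,L_2)$ and $q(L_3)$ lie in $8\Z$.
So the pairs $(L_i(2^{-i}),L_{i+1})$ are admissible for $i=0,1,2$.

For $i=0$, the space $P$ is (\ref{Quot}), which embeds in $H^{4-n}\subset H^3$.
For $i=1,2$, it has dimension $3$. In all three cases $\dim Q\le2$, and (O) is automatic.
By Lemma \ref{LemHensel} (1) and Theorem \ref{ThmCrit}, we obtain double coverings
\[
S(t)=X_0\dra X_1\dra X_2\dra X_3
\]
with Hodge isometries $\Tr(X_i)\simeq L_i(2^{-i})$.
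As $L_3(1/8)\simeq L(2)$, Theorem \ref{ThmAll} and Lemma \ref{LemTorelli} give $X_3\simeq K(t)$.

Let $g:S(t)\dra K(t)$ be any dominant map, and let $\pi:K(t)\dra S(t)$ be the given covering.
By Theorem \ref{ThmAll}, $(\pi^*)^{-1}g_*$ is an integral Hodge endomorphism of $L$.
If it is a scalar $m$, then $m\in\Z$ and $\deg g=2m^2$, so $\deg g\ge8$ by (1).
Finally, the Hodge endomorphisms of $L\otimes\Q$ form a totally real field or a CM field (\cite{H} Chapter 3).
For $\rho=17$, its degree divides $5$, so it is totally real.
Then $H^{2,0}$ and $H^{0,2}$ lie in the same eigenspace, which excludes the degree $5$.
\end{proof}

\begin{rem}
The statement of \cite{NS} Theorem 5.2 excludes a double covering $S(t)\dra K(t)$ whenever $t_{18}\ne0$.
Its proof uses $\Tr(S(t))=A$, and this hypothesis cannot be dropped.
Indeed, the directions of the vectors in any coset of $2A$ are dense, and $T$ is the quotient of the whole period domain of $A$ (\cite{Na1}).
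So the locus in Theorem \ref{ThmReturn} (1) is a dense union of divisors in $T$.

For an explicit instance, let $p=s^3+c_2s^2+c_1s+c_0$ and $c\,c_0\ne0$, and consider the surface
\[
w^2=p(s)+x+cs^3/x
\]
(compare \cite{Ko}). With $\lambda=1+c/x$, $y=\lambda s+c_2/3$ and $z=\lambda w$, it becomes $S(t)$ with $t_{18}=c_0c^2\neq0$.
The surface $K(t)$ is then $w_1^2=p(s)+u^2+cs^3/u^2$. The usual $2$-isogeny
\[
u=\frac{x-cs^3/x}{2w},\qquad w_1=\frac{x+cs^3/x}{2u}-u
\]
is a double covering $S(t)\dra K(t)$.
\end{rem}

\subsection{Picard number sixteen}

For $\rho=16$, we have $\ol{\Tr(S(t))}\simeq H^2\oplus V$, whereas $q$ vanishes on $\ol{\Tr(K(t))}$.
So Theorem \ref{ThmReturn} (3) follows from the next statement.

\begin{prop}
Let $f:X\dra Y$ be an elementary map. If $\ol{\Tr(X)}\simeq H^2\oplus V$, then $\ol{\Tr(Y)}\simeq H^2\oplus V$.
\end{prop}

\begin{proof}
A field between $\C(Y)$ and $\C(X)$ belongs to a regular surface with $\kappa=0$ and $p_g=1$, hence to a $K3$ surface.
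Both resulting factors of $f$ are elementary. So we may assume that $d=\deg f>1$ and that there is no proper intermediate field.
If $d$ is odd, $f_*$ induces an isometry $\ol{\Tr(X)}\simeq\ol{\Tr(Y)}$. Assume from now on that $d$ is even.

We have $d\ne2$. Indeed, $\ol{\Tr(X)}$ is nondegenerate, so the only admissible pair on $\Tr(X)$ is $(\Tr(X),2\Tr(X))$,
and its space $P=H^2\oplus V$ does not embed in $H^3$.

Let $W$ be the minimal model of the Galois closure. The Galois group $G$ acts biregularly on $W$,
and it is a primitive permutation group of degree $d$. By hypothesis, $\kappa(W)$ is $0$ or $1$.

\medskip\noindent\emph{The case $\kappa(W)=0$.}
The space $H^2(W,\Q)^G$ contains $\Tr(Y)\otimes\Q$ and an ample class, so it has dimension at least $7$.
Since $p_g(W)>0$ and $b_2(W)>6$, the surface $W$ is a $K3$ surface, and $G$ acts symplectically.
A nontrivial symplectic automorphism of finite order has at most $8$ fixed points, and exactly $6$ if its order is $3$ (\cite{Ni1} Section 5).
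The Lefschetz formula gives
\[
9\le\dim H^*(W,\Q)^G=\frac1{|G|}\Big(24+\sum_{\sigma\ne1}\#{\rm Fix}(\sigma)\Big)\le8+\frac{16}{|G|}.
\]
Thus $|G|\le16$, and $G$ is solvable. Being primitive of even degree $d>2$, it has the form $\F_2^k\rtimes G_0$,
with $k\ge2$ and $G_0$ irreducible on $\F_2^k$. Then $|G_0|\le4$ and $G_0$ is not a $2$-group.
So $G$ is the alternating group on four letters.
For this group the middle term equals $(24+3\cdot8+8\cdot6)/12=8$, a contradiction.

\medskip\noindent\emph{The case $\kappa(W)=1$.}
The Iitaka fibration of $W$ is $G$-equivariant, so it descends to pencils on $X$ and $Y$.
Their general members are images of elliptic curves, and they are not rational because $K3$ surfaces are not uniruled.
By the canonical bundle formula, the relatively minimal models of these pencils are $X$ and $Y$ themselves.
So $f$ is compatible with genus one fibrations on $X$ and $Y$. Let $k_Y\subset k_X$ be the function fields of their bases.
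As there is no proper intermediate field, either $k_X=k_Y$ or $\C(X)=\C(Y)k_X$.

The Jacobian fibration $J_X$ is a $K3$ surface, and $\Tr(X)$ is isometric to a sublattice of $\Tr(J_X)$ of index $m_X$,
where $m_X$ is the greatest common divisor of the fibre degrees of divisors on $X$ (\cite{Ke}; \cite{H} Chapter 11).
The same holds for $Y$.

Suppose that $k_X=k_Y$. Then the generic fibre of $Y$ is the quotient of that of $X$ by a finite subgroup of its Jacobian.
The $2$-torsion of this subgroup is nontrivial and defines an intermediate field, so it is the whole subgroup.
Since $d\ne2$, the subgroup is the kernel of multiplication by $2$. Hence $J_Y\simeq J_X$.
Now $m_X$ is odd because $\det\Tr(X)$ is odd, and pushing forward divisors shows that $m_Y$ divides $m_X$.
Therefore $\ol{\Tr(Y)}\simeq\ol{\Tr(J_X)}\simeq\ol{\Tr(X)}$, as required.

Suppose finally that $\C(X)=\C(Y)k_X$. Then $J_X$ is the base change of $J_Y$ by an indecomposable map $\varphi:\PP^1\to\PP^1$ of degree $d$.
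Consider a point of ramification index $e\ge2$. Let $z^2=y^3+ay+b$ be a minimal equation of $J_Y$ at its image, and put
$\mu=\min({\rm ord}(a)/4,\,{\rm ord}(b)/6)$.
The pulled-back equation becomes minimal after $\lfloor e\mu\rfloor$ rescalings.
So the pull-back of the holomorphic $2$-form vanishes along the fibre to the order $e-1-\lfloor e\mu\rfloor$.
This order is zero because $J_X$ is a $K3$ surface. Hence $\mu\ge1-1/e\ge1/2$.
If $\mu=1/2$, the fibre of $J_Y$ has type $I_m^*$ and $e=2$. Otherwise it has type $IV^*$, $III^*$ or $II^*$.

In the Shioda-Tate formula, these two kinds of fibres contribute at least $4$ and at least $6$, respectively, to $\rho(J_Y)-2=14$.
So $\varphi$ has at most three branch points, and if it has three, then two of them carry fibres of type $I_m^*$.
The monodromy group of $\varphi$ is thus cyclic or generated by two involutions.
Every maximal subgroup of a cyclic or dihedral group has prime index. Hence $d=2$, a contradiction.
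\end{proof}

\end{document}
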